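# Chromatic roots beyond 32/27: minor-closed classes and 3-connected graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a class $\mathcal G$ of finite simple graphs, let $\omega(\mathcal G)$ be the infimum of the real roots greater than $1$ of the chromatic polynomials $P(G,t)$, $G\in\mathcal G$. Put $\omega(\mathcal G)=2$ if there are no such roots. Write $\operatorname{Ex}(H)$ for the class of $H$-minor-free graphs.

A *double subdivision* replaces an edge by two paths of length two with the same ends. The *generalised triangles* are the graphs obtained from $K_3$ by double subdivisions. Their class is denoted by $\mathcal K$.

### Previous results

Jackson [4] proved that $(-1)^{|V(G)|}P(G,t)>0$ for every 2-connected graph $G$ and $1<t\le 32/27$, and that $32/27$ is best possible. Dong and Koh [3] proved that
$$\omega(\mathcal G)=\omega(\mathcal G\cap\mathcal K)\quad\text{for every minor-closed class }\mathcal G. \tag{1}$$
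They treated classes for which $\mathcal G\cap\mathcal K$ is finite or equals $\mathcal K$.

Perrett [7] determined $\omega$ for the first three minor-closed classes of neither kind, obtaining $5/4$, about $1.225$, and about $1.296$. He conjectured that a minor-closed class has $\omega>32/27$ if and only if it omits a generalised triangle.

For 3-connected graphs, Jackson [5] conjectured that $\omega\approx1.781$. Dong and Jackson [2] proved $\omega\ge1.2040\ldots$ for a class containing the 3-connected *planar* graphs. They conjectured $\omega=5/4$ for the graphs in which one vertex lies in every 2-cut. To my knowledge, no bound better than $32/27$ was known for all 3-connected graphs.

### New results

Define graphs $N_k$ with two terminals as follows. Let $N_0=K_2$. Let $N_{k+1}$ consist of two copies of $N_k$, joined in series if $k$ is even and in parallel if $k$ is odd. Let $T_k$ be the parallel composition of $N_k$ and $N_{k+1}$.

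Thus $T_0=K_3$, $T_1=K_{2,3}$, and $T_{k+2}$ is obtained by doubly subdividing every edge of $T_k$. Each $T_k$ is a generalised triangle with $3\cdot2^k$ edges and is a minor of $T_{k+1}$. Let $1+\rho_k$ be its least chromatic root greater than $1$.

For $0<s<1$, put $x_0=0$ and let $x_j$ be the smaller root of
$$x_j+\frac{s}{x_j}=\frac{1+s}{1+x_{j-1}}, \tag{2}$$
for as long as the roots are real. For $k\ge2$, let $\sigma_k$ be the largest $s$ for which $x_k$ exists.

The *depth* of a minor-closed class $\mathcal G$ is the least $k$ with $T_k\notin\mathcal G$, or $\infty$ if there is none. Classes of depth at most $1$ have $\omega=2$ by (1).

**Theorem 1.** *A minor-closed class $\mathcal G$ of infinite depth has $\omega(\mathcal G)=32/27$. If $\mathcal G$ has finite depth $k\ge2$, then*
$$\frac{32}{27}<1+\sigma_k\le\omega(\mathcal G)\le1+\rho_{k-1}.$$
*Both bounds are attained for every $k$: the lower by $\operatorname{Ex}(T_k)$, and the upper by the class of minors of $T_{k-1}$. As $k\to\infty$,*
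$$\sigma_k-\frac5{27}\sim\frac{32\pi^2}{729k^2},\qquad \rho_k-\frac5{27}\sim\frac{32\pi^2}{81k^2}.$$

The graph $T_2$ is Perrett's $H_0$, and $1+\sigma_2=5/4$ is his first value. The next value, $1+\sigma_3\approx1.2144$, is a root of $25t^4-36t^3-4t^2+16$. It is followed by $1+\sigma_4\approx1.2024$ and $1+\sigma_5\approx1.1967$.

**Corollary 2.**

1. *Perrett's conjecture is true.*
2. *If $H$ has $h\ge4$ vertices and no $K_4$ minor, then $\omega(\operatorname{Ex}(H))\ge1+\sigma_{2h-6}\ge 32/27+c/h^2$, for an absolute constant $c>0$.*
3. *Both $\operatorname{Ex}(K_{2,n})$ and the class of graphs with at most $n$ vertices have $\omega=32/27+\Theta(1/\log^2 n)$.*

The exact value can also be found for every minor-closed class.

**Theorem 3.** *For every minor-closed class $\mathcal G$, the number $\omega(\mathcal G)$ is algebraic. There is an algorithm that computes it exactly from the excluded minors of $\mathcal G$.*

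Finally, we pass $32/27$ for 3-connected graphs, without assuming planarity.

**Theorem 4.** *Let $G$ be a 2-connected graph with a path, possibly a single vertex, that meets every 2-vertex cut. Then $(-1)^{|V(G)|}P(G,t)>0$ for $1<t\le1.189$. In particular, this holds for every 3-connected graph.*

Here $32/27=1.18518\ldots$. The constant $1.189$ is not optimised, and the conjectures of Jackson and of Dong and Jackson remain open.

We use the weighted reductions of Jackson and Sokal [6], who explained $32/27$ through the fixed points of the double subdivision map. Theorem 4 builds on two further ideas. From [2] we take weight intervals that depend on the position of an edge relative to a distinguished subgraph. The use of a path in the induction is inspired by Thomassen [10] and by Pósa's rotation technique.

## 2. Networks and weights

Parallel edges are allowed in the proofs. A graph is *nonseparable* if it is connected and loopless, has at least two edges, and has no cut vertex. A *network* is a graph $N$ with distinct terminals $u,v$ such that adding a new edge $uv$ makes it nonseparable. We write $N/uv$ for $N$ with its terminals identified, and $\parallel$ for parallel composition.

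If $G=N\parallel N'$, then $N$ is a *subnetwork* of $G$. When the edges of a nonseparable graph are divided into two nonempty parts, the parts share at least two vertices. If they share exactly two, both parts are subnetworks.

**Lemma 5.** *If a network $N$ has at least two edges and is neither a series nor a parallel composition, then $N$ and $N/uv$ are nonseparable.*

*Proof.* A cut vertex of $N$ would separate $u$ from $v$ and give a series composition. Since $N$ is not a parallel composition, it has no edge $uv$, and $N-\{u,v\}$ is connected. So $N/uv$ is loopless and its new vertex is not a cut vertex. Any other cut vertex of $N/uv$ would be a cut vertex of $N+uv$. ∎

Throughout, $t=1+s$ with $0<s<1$. Define
$$f(x)=f_s(x)=\frac{s+x}{1-x}\quad(-1<x<1),\qquad f(x)=\infty\quad(x\ge1).$$
This function is increasing in $x$ and $s$ where it is finite. Also $|x|<f(|x|)$ and $|f(x)|\le f(|x|)$ for $|x|<1$.

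For a graph with positive edge weights $w_e$, put
$$Q(G)=(-1)^{|V(G)|}\sum_{A\subseteq E(G)}t^{c(A)}\prod_{e\in A}(-w_e),$$
where $c(A)$ is the number of components of $(V(G),A)$. If all weights are $1$, then $Q(G)=(-1)^{|V(G)|}P(G,t)$. For a non-loop edge $e$,
$$Q(G)=Q(G-e)+w_eQ(G/e). \tag{3}$$

Give an edge of weight $w$ the *coordinates* $a=t/w-1$ and $b=w-1$. Weight $1$ corresponds to $(a,b)=(s,0)$. Each of the following replacements produces an edge of positive weight and divides $Q$ by a positive factor.

* **Parallel.** Two parallel edges with $|b_1b_2|<1$ become one edge with $(a,b)=(f(b_1b_2),-b_1b_2)$. The factor is $1$.
* **Series.** Two edges in series with $|a_1a_2|<1$ become one edge with $(a,b)=(-a_1a_2,f(a_1a_2))$. The factor is $w_1w_2(1-a_1a_2)/t$.
* **General.** A subnetwork $H$ with $Q(H)>0$ and $Q(H/uv)>0$ becomes one edge with
$$b=\frac{s\,Q(H/uv)}{Q(H)+Q(H/uv)}.$$
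Thus $0<a,b<s$. The factor is $(Q(H)+Q(H/uv))/(ts)$.

These are standard identities (see [6]). To check them, take $t$ to be a large integer. Then $Z(G)=(-1)^{|V(G)|}Q(G)$ is the sum, over all maps $V(G)\to\{1,\dots,t\}$, of the product of $1-w_e=-b_e$ over the monochromatic edges. Summing over the inner vertices of $H$ gives $S=Z(H/uv)/t$ if the terminals have the same colour, and $D=(Z(H)-Z(H/uv))/(ts)$ otherwise. So $H$ acts as $D$ times an edge with $b=-S/D$. This gives all three formulas, as identities of rational functions of $t$.

We also need two direct evaluations:
$$Q=t\Big(s+\prod_e(-b_e)\Big)\quad\text{for parallel edges on two vertices}, \tag{4}$$
$$Q=w_1w_2w_3(s-a_1a_2a_3)\quad\text{for a triangle}. \tag{5}$$

## 3. The least root of a generalised triangle

Define *alternating* networks, each with a parity, recursively:

* $K_2$ is even;
* a series composition of two even networks is odd;
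* a parallel composition of two odd networks is even.

We write either composition as $X\circ Y$. The network $N_k$ has the parity of $k$.

For $X,Y,Z$ of the same parity, let $\langle X,Y,Z\rangle=(X\circ Y)\parallel Z$. This is a ring of three even networks or a parallel bundle of three odd ones. With suitable orientations of the terminals, it therefore also equals $X\parallel(Y\circ Z)$ and $Y\parallel(X\circ Z)$. Note that $T_k=\langle N_k,N_k,N_k\rangle$.

**Lemma 6.** *The generalised triangles are exactly the graphs $N\parallel K_2$ with $N$ odd.*

*Proof.* The even networks are exactly those obtained from $K_2$ by double subdivisions. So the generalised triangles are the rings of three even networks, and these include all the graphs $N\parallel K_2$.

Conversely, write a generalised triangle as $M\parallel Z$, with $M,Z$ alternating of opposite parities and $M$ as small as possible. If $M=X\circ Y$, then $X\parallel(Y\circ Z)$ is a smaller choice. So $M=K_2$. ∎

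Define the *value* $\phi=\phi_s\in(0,\infty]$ of an alternating network by
$$\phi(K_2)=s,\qquad \phi(X\circ Y)=f\big(\phi(X)\phi(Y)\big).$$
By induction, $\phi_s(N)$ is continuous as a map into $(0,\infty]$, is $O(s)$ as $s\to0$, and satisfies
$$\phi_s(N)/s\ \text{ is nondecreasing in } s. \tag{6}$$

**Lemma 7.** *The graph $\langle X,Y,Z\rangle$ has no chromatic root in $(1,1+s]$ if and only if $\phi_s(X)\phi_s(Y)\phi_s(Z)<s$. In particular, for odd $N$, the graph $N\parallel K_2$ has no root there if and only if $\phi_s(N)<\infty$.*

*Proof.* Give all edges weight $1$. By series and parallel replacements, a network of finite value $\phi$ reduces to a single edge. This edge has $a=\phi$ if the network is even, and $b=\phi$ if it is odd.

Put $\Phi(s)=\phi_s(X)\phi_s(Y)\phi_s(Z)/s$. Whenever $\Phi(s)$ is finite, (4) and (5) show that $Q(\langle X,Y,Z\rangle)$ is a positive multiple of $1-\Phi(s)$. The function $\Phi$ is continuous and nondecreasing, and tends to $0$ as $s\to0$. This proves the first claim. The second is the case $Z=K_2$. ∎

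## 4. Proof of Theorem 1

### 4.1. The recursion

For $c\ge0$ and $0<y<1$, clearing denominators gives
$$y\ge f\big(c\,f(y^2)\big)\iff y+\frac sy\le\frac{1+s}{1+c},$$
and the cases of equality correspond. The product of the two roots of (2) is $s$. Hence, whenever $x_j$ exists and $j\ge1$,
$$x_j=f\big(x_{j-1}f(x_j^2)\big),\qquad s\le x_j\le\sqrt s. \tag{7}$$

**Lemma 8.** *Suppose that $y_0=0$ and that $y_1,\dots,y_k\in(0,1)$ satisfy $y_j\ge f(y_{j-1}f(y_j^2))$. Then $x_1,\dots,x_k$ exist, and $x_j\le y_j$.*

*Proof.* By induction, $y_j+s/y_j\le t/(1+y_{j-1})\le t/(1+x_{j-1})$. So (2) has real roots, and $y_j$ lies between them. ∎

We have $x_1=s$, and $x_2$ exists exactly when $s\le1/4$. For $k\ge 2$, Lemma 8, the monotonicity of $f_s$ in $s$, and continuity show that $x_k$ exists precisely on an interval $(0,\sigma_k]$.

At $s=5/27$ we may take $y_1=\dots=y_k=1/3$. Then $x_j\le1/3<\sqrt s$, so each equation (2) has two distinct roots. For fixed $k$ this persists when $s$ is slightly increased. Thus $\sigma_k>5/27$.

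### 4.2. Minors of networks

Write $M\preceq N$ if $M$ is a minor of $N$ with terminals going to terminals. Otherwise call $N$ *$M$-free*. If $X\subseteq Y$ are subnetworks of a graph, then $X\preceq Y$: contract two disjoint paths between the pairs of terminals, which exist by Menger's theorem. In particular, both parts of a composition are minors of it in this sense.

**Lemma 9.** *Let $H$ be a nonseparable minor of a nonseparable graph $G$, with $E(H)\subseteq E(G)$. Let $N$ be a subnetwork of $G$ containing some but not all edges of $H$. Then these edges form a subnetwork $N^*$ of $H$, and $N^*\preceq N$. If $N$ is a composition of $X$ and $Y$, then $N^*$ is $X^*$, or $Y^*$, or a composition of the same kind of $X^*$ and $Y^*$.*

*Proof.* At least two vertices of $H$ meet edges of $H$ both inside and outside $N$. The branch set of each such vertex contains a terminal of $N$. So there are exactly two, and they are the images of the terminals. Intersecting the branch sets with $N$ shows that $N^*\preceq N$. Applying this description of the terminals to $X$ and $Y$ gives the last claim. ∎

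**Lemma 10.**

1. *Let $X,Y$ be $N_{j+1}$-free alternating networks of the same parity. Then $N_{j+1}\preceq X\circ Y$ if and only if $X,Y$ have the parity of $j$, $N_j\preceq X$ and $N_j\preceq Y$.*
2. *If $N$ is odd and $N_{k+1}$-free, then $N\parallel K_2$ has no $T_k$ minor.*

*Proof.* (1) An even network has no cut vertex. An odd network has exactly one, has nonadjacent terminals, and remains connected when its terminals are deleted. Hence $N_j\circ N_j$ is the only expression of $N_{j+1}$ as a composition. Necessity now follows from Lemma 9, after adding an edge between the terminals. Sufficiency is clear.

(2) We first show that if $T_k=X\parallel Y$ for any networks $X,Y$, then $N_{k+1}\preceq X$ or $N_{k+1}\preceq Y$. It suffices to show that one side contains two of the three copies of $N_k$, since these form a subnetwork $N_{k+1}$.

The graph $T_k$ is obtained from $R=K_3$ or $R=K_{2,3}$ by replacing each edge with a copy of the even network $M=N_{2\lfloor k/2\rfloor}$. If no copy of $M$ has edges on both sides, the division comes from a division of $R$ into two subnetworks, and the claim holds by inspection.

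Otherwise, suppose that the copy replacing $pq$ has edges on both sides. Having no cut vertex, it contains both terminals of $X$. No other copy contains both terminals, so no other copy is divided. Since $R-\{p,q\}$ is connected, all the other copies lie on one side. This proves the claim.

Now suppose that $H=T_k$ is a minor of $N\parallel K_2$. If $H$ uses the added edge, then $H=N^*\parallel K_2$. If not, take a smallest network $X\circ Y$ in the construction of $N$ that contains $E(H)$. Then $H=X^*\parallel Y^*$. In both cases the claim and Lemma 9 give $N_{k+1}\preceq N$, a contradiction. ∎

### 4.3. The value of $\omega(\operatorname{Ex}(T_k))$

Among the $N_{j+1}$-free alternating networks, let $\mathcal A_j$ consist of those with the parity of $j+1$, and $\mathcal B_j$ of those with the parity of $j$. Then $\mathcal A_0=\varnothing$ and $\mathcal B_0=\mathcal A_1=\{K_2\}$. For $j\ge1$, Lemma 10(1) gives the following description.

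$(*)$ Apart from $K_2$, the members of $\mathcal B_j$ are exactly the networks $X\circ Y$ with $X,Y\in\mathcal A_j$. Apart from $K_2$, the members of $\mathcal A_j$ are exactly the networks $X\circ Y$ with $X\in\mathcal B_j$ and $Y\in\mathcal A_{j-1}$.

**Lower bound.** Let $k\ge2$ and $s=\sigma_k$. By $(*)$, (7) and induction on the number of edges,
$$\phi\le x_j\ \text{ on }\mathcal A_j,\qquad \phi\le f(x_j^2)\ \text{ on }\mathcal B_j\qquad(0\le j\le k). \tag{8}$$

Let $G$ be a generalised triangle with no $T_k$ minor. Write $G=M\parallel Z$, with $M,Z$ alternating of opposite parities and $Z$ being $N_{k+1}$-free. This is possible by Lemma 6, with $Z=K_2$. Choose $M$ as small as possible.

If $M=K_2$, then $\phi(Z)<\infty$ by (8), and Lemma 7 shows that $G$ has no root in $(1,1+s]$.

Otherwise $M=X\circ Y$ and $G=X\parallel(Y\circ Z)$. Minimality gives $N_{k+1}\preceq Y\circ Z$. Since $G$ has no $T_k$ minor, $X$ is $N_k$-free. By symmetry, so is $Y$.

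If $X,Y,Z$ have the parity of $k+1$, the product of their values is at most $x_k^3<s$. Otherwise $X,Y\in\mathcal A_{k-1}$ and $Z\in\mathcal B_k$. By (7) and (8), the product is then at most
$$x_{k-1}^2f(x_k^2)<x_{k-1}x_k\le s.$$
In both cases $G$ has no root in $(1,1+s]$, by Lemma 7. Thus (1) gives $\omega(\operatorname{Ex}(T_k))\ge1+\sigma_k$.

**Upper bound.** Suppose that $1+s<\omega(\operatorname{Ex}(T_k))$. By Lemmas 10(2) and 7, every odd $N_{k+1}$-free network has finite value.

Let $X$ be an $N_{k+1}$-free alternating network. If $X$ is even, then $X\circ N_0$ is odd and $N_{k+1}$-free, so $\phi(X)<1/s$. If $X$ is odd, then $X\circ N_1$ is even and $N_{k+1}$-free, because $k\ge2$. Its value is therefore finite, and again $\phi(X)<1/s$.

Consequently $y_j=\sup_{\mathcal A_j}\phi$ is finite for $1\le j\le k$, and $y_1=s$. Put $y_0=0$. For $2\le j\le k$, $X\in\mathcal A_j$ and $Y\in\mathcal A_{j-1}$, statement $(*)$ gives $(X\circ X)\circ Y\in\mathcal A_j$. Taking suprema,
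$$y_j\ge f\big(y_{j-1}f(y_j^2)\big).$$
Finiteness forces $y_j<1$. By Lemma 8, $s\le\sigma_k$. We conclude that
$$\omega(\operatorname{Ex}(T_k))=1+\sigma_k.$$

A class of depth $k$ is contained in $\operatorname{Ex}(T_k)$ and contains $T_{k-1}$. This proves the inequalities in Theorem 1.

### 4.4. The minors of $T_m$

Put $z_j=\phi(N_j)$, so that $z_0=s$ and $z_{j+1}=f(z_j^2)$. This sequence is nondecreasing. By Lemma 7, $s<\rho_m$ if and only if $z_m^3<s$. Fix $m\ge1$ and such an $s$.

Say that a network has *height at most $j$* if it is built from single edges by a binary tree of depth at most $j$ of arbitrary series and parallel compositions. For $j\le m$, induction shows that such a network reduces to one edge with $|a|,|b|\le z_j$. By Lemma 9, passing from $N$ to $N^*$ does not increase height.

Let $H$ be a 2-connected minor of $T_m$. We claim that $H$ is a ring or a parallel bundle of three networks of height at most $m$. If $H$ uses edges from all three copies of $N_m$, this follows from Lemma 9. Otherwise, as in Lemma 10(2), $H$ is a parallel composition of two networks of height at most $m$. One of these has at least two edges, and splitting it into its two parts proves the claim.

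By (4) and (5), $Q(H)$ is a positive multiple of $s-\xi$ for some $\xi$ with $|\xi|\le z_m^3<s$. So $Q(H)>0$. By (1), the class of minors of $T_m$ has $\omega=1+\rho_m$. Its depth is $m+1$.

### 4.5. Asymptotics

We use the standard estimate for the time an iteration takes to pass a near-fixed point. Let $s=5/27+\varepsilon$ with $\varepsilon>0$ small, and put
$$\psi(x)=x^3+x^2-x+s=\varepsilon+\left(x-\tfrac13\right)^2\left(x+\tfrac53\right).$$
The two recursions become
$$x_j-x_{j-1}=\frac{\psi(x_j)}{s+x_j^2},\qquad z_j-z_{j-1}=\frac{\psi(z_{j-1})}{1-z_{j-1}^2}.$$

The first sequence ends when a term exceeds $t/(2\sqrt s)-1$. Stop the second when a term is at least $s^{1/3}$. As $\varepsilon\to0$, these thresholds tend to approximately $0.377$ and $0.570$, both greater than $1/3$. Let $L_1$ and $L_2$ be the final indices. Then
$$s\le\sigma_k\iff L_1\ge k,\qquad s<\rho_k\iff L_2>k. \tag{9}$$

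Each sequence iterates a strictly increasing map that depends continuously on $\varepsilon$. At $\varepsilon=0$, this map fixes $1/3$ and moves every other point of its domain to the right. Fix a small $\delta>0$. As $\varepsilon\to0$, only $O_\delta(1)$ steps have an endpoint outside $[1/3-\delta,1/3+\delta]$, and the remaining steps cover a fixed neighbourhood of $1/3$.

Write $y=x-1/3$. Along one of the remaining steps, $\varepsilon+2y^2$ varies by at most $4\delta$ times the length of the step. So, at every point of the step, its length equals
$$(\kappa_i+O(\delta))(\varepsilon+2y^2),\qquad\text{where }\kappa_1=\tfrac{27}8,\quad\kappa_2=\tfrac98.$$
Each such step therefore contributes $\kappa_i+O(\delta)$ to $\int dy/(\varepsilon+2y^2)$. Over any interval containing a fixed neighbourhood of $0$, this integral is $\pi/\sqrt{2\varepsilon}+O(1)$.

Letting $\varepsilon\to0$ and then $\delta\to0$ gives $L_i\sim\pi/(\kappa_i\sqrt{2\varepsilon})$. By (9), $\sigma_k-5/27$ and $\rho_k-5/27$ are asymptotic to $\pi^2/(2\kappa_i^2k^2)$ for $i=1,2$ respectively. These are the stated formulas.

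In particular $\rho_k\to5/27$. With Jackson's theorem, this settles the case of infinite depth and completes the proof of Theorem 1. ∎

### 4.6. Proof of Corollary 2

A $K_4$-minor-free graph $H$ on $h\ge3$ vertices is a spanning subgraph of a 2-tree. Such a 2-tree is built from $K_3$ in $h-3$ steps, each adding a vertex adjacent to both ends of an edge. The result of a step is a minor of the graph obtained by doubly subdividing every edge, and the latter operation preserves the minor relation. So $H$ is a minor of $T_{2h-6}$, which proves part 2.

Generalised triangles have no $K_4$ minor, so a minor-closed class omitting one has finite depth. A class containing them all has infinite depth. This proves part 1.

By induction, $N_{2j}$ has a $K_{2,2^j}$ minor for $j\ge1$, with the terminals forming the part of size two. Also, $T_k$ has $\Theta(2^k)$ vertices. Both classes in part 3 therefore have depth $\Theta(\log n)$, and Theorem 1 applies. ∎

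## 5. Proof of Theorem 3

We use three standard results.

* Every minor-closed class has finitely many excluded minors [8].
* Given a monadic second-order property of graphs with terminals, one can compute a deterministic bottom-up finite tree automaton that reads a series-parallel expression and decides whether the network it describes has the property [1]. Containing a fixed minor is such a property.
* The first-order theory of the ordered field of real numbers has effective quantifier elimination [9].

The first two give an automaton that accepts exactly the expressions for odd networks $N$ with $N\parallel K_2\in\mathcal G$. If it accepts nothing, then $\omega(\mathcal G)=2$.

Otherwise, discard all states and transitions that occur in no accepting run. Every expression that still has a run is then a subexpression of an accepted expression, since it can be substituted for any subexpression with the same state. Let $q_0$ be the state of $K_2$, and put $s^*=\omega(\mathcal G)-1\le1$.

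Introduce a real variable $y_q\ge0$ for each state $q$. Let $\Sigma(s)$ be the finite system consisting of $y_{q_0}\ge s$ and
$$(1+y_r)(1-y_py_q)\ge1+s\qquad\text{for each transition }(p,q)\to r.$$
The displayed inequality says exactly that $y_r\ge f_s(y_py_q)$.

Suppose that $\Sigma(s)$ has a solution. By induction, an expression with state $q$ has value at most $y_q$. So all accepted expressions have finite value. Lemmas 6 and 7 and equation (1) give $s\le s^*$.

Conversely, let $s<s'<s^*$. Whenever $X\circ Y$ has a run, it is a subexpression of an accepted expression, so its value at $s'$ is finite. By (6),
$$\phi_s(X)\phi_s(Y)\le(s/s')^2\,\phi_{s'}(X)\phi_{s'}(Y)<(s/s')^2.$$
Thus all expressions with a run have value at most $f_s((s/s')^2)<\infty$. Let $y_q$ be the supremum of $\phi_s$ over the expressions with state $q$. These numbers solve $\Sigma(s)$.

Therefore $s^*$ is the supremum of the $s\in(0,1)$ for which $\Sigma(s)$ is solvable. The system consists of polynomial inequalities with integer coefficients. By quantifier elimination, $s^*$ is algebraic and can be computed exactly. ∎

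## 6. Proof of Theorem 4

By Jackson's theorem, we may assume that $5/27\le s\le0.189$.

### 6.1. Levels

An edge of positive weight *has level $j$* if $|a|\le\alpha_j$ and $|b|\le\beta_j$, where:

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\alpha_j$ | 0.189 | 0.272 | 0.294 | 0.319 | 0.367 |
| $\beta_j$ | 0 | 0.254 | 0.284 | 0.347 | 0.375 |

An edge of level $j$ also has every higher level. An edge of weight $1$ has level $0$. The general replacement of Section 2 produces an edge of level $1$.

The parallel and series replacements act on levels as follows.

| Parallel: $(i,j)\to l$ | $(1+\alpha_l)(1-\beta_i\beta_j)$ | Series: $(i,j)\to l$ | $(1+\beta_l)(1-\alpha_i\alpha_j)$ |
|---|---|---|---|
| $(0,0)\to0$ | 1.189 | $(0,1)\to1$ | 1.189534… |
| $(1,1)\to1$ | 1.189935… | $(1,1)\to2$ | 1.189004… |
| $(2,2)\to2$ | 1.189631… | $(3,4)\to3$ | 1.189302… |
| $(2,3)\to3$ | 1.189015… | $(4,4)\to4$ | 1.189802… |
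| $(3,4)\to4$ | 1.189119… | | |

Indeed, $f(x)\le\gamma$ is equivalent to $(1+\gamma)(1-x)\ge t$, and every entry is at least $1.189\ge t$. This bounds one coordinate of the new edge. The other coordinate is, up to sign, a product of two old coordinates. It satisfies its bound because $l\ge\min(i,j)$ and all the bounds are less than $1$.

### 6.2. The inductive statement

A *lollipop* is a cycle together with a nontrivial path, its *stick*, that meets the cycle in exactly one vertex, an end of the path. Cycles of length two are allowed. A *frame* in $G$ is a subgraph $F$ that is a path (possibly a single vertex), a cycle or a lollipop. A vertex is *remote* if it is neither in $V(F)$ nor adjacent to $V(F)$.

Let $G$ be a weighted nonseparable graph with a frame $F$. Call $(G,F)$ *admissible* if:

* **(A1)** Every nonempty set of remote vertices has at least three neighbours outside itself.
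* **(A2)** Every edge outside $F$ with exactly $j$ ends in $V(F)$ has level $j$.
* **(A3)** Every edge of $F$ has level $4$. If $F$ is a lollipop, some edge of its cycle has level $3$.

**Proposition 11.** *If $(G,F)$ is admissible, then $Q(G)>0$.*

This implies Theorem 4. Give every edge weight $1$, and let $F$ be the given path. The outside neighbours of a nonempty set of remote vertices form a vertex cut disjoint from $F$. This cut has at least three vertices, so (A1) holds. Conditions (A2) and (A3) are immediate.

*Proof of Proposition 11.* We use induction on the number of edges. If $G$ has two vertices, then (4) gives $Q(G)\ge t(s-0.375^2)>0$. Assume that $G$ has at least three vertices.

In every new pair constructed below, each remote vertex was remote in the old pair and has the same neighbours as before. So (A1) is always inherited.

**Step 1: closing the frame.** If $F$ is a path, extend it from one end, one new edge at a time, until it first closes a cycle. This is possible because every vertex has degree at least two. The added edges have level $2$, by (A2). Enlarging $V(F)$ only weakens the requirements on the other edges. So we may assume that $F$ is a cycle or a lollipop. Let $C$ be its cycle.

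**Step 2: reducing a piece.** A *piece* is a subnetwork $H$ with at least two edges such that either $H$ contains no edge of $F$, or its edges in $F$ form a path between its terminals $u,v$. If $H$ contains no edge of $F$, then its inner vertices lie outside $V(F)$. It follows from (A1) that every piece with an inner vertex has a terminal in $V(F)$.

Suppose that there is a piece, and choose one, $H$, with as few edges as possible. If $H$ is a composition, then both parts satisfy the same condition on $F$, so both are single edges. By Lemma 5 there are three cases. In each case we replace $H$ by one edge, which belongs to the new frame exactly when $H$ contains an edge of $F$.

*(a) $H$ consists of two parallel edges.* If neither is in $F$, use the parallel rule $(j,j)\to j$, where $j$ is the number of terminals in $V(F)$. If one is in $F$, the other has level $2$, and hence level $3$. The new edge has level $4$ by the rule $(3,4)\to4$. It has level $3$ if the old frame edge did, by the rule $(2,3)\to3$.

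*(b) $H$ consists of two edges in series.* If neither is in $F$, the middle vertex is outside $V(F)$. Use the series rule $(0,1)\to1$ or $(1,1)\to2$, according as one or both terminals lie in $V(F)$. If both edges are in $F$, the new edge has level $4$ by the rule $(4,4)\to4$. It has level $3$ if either old edge did, by the rule $(3,4)\to3$.

*(c) Both $H$ and $H/uv$ are nonseparable.* Let $R$ be the path formed by the edges of $F$ in $H$. If there are no such edges, let $R$ be any $u$–$v$ path in $H$. Then $V(R)\supseteq V(F)\cap V(H)$. So $H$ with the path $R$ is admissible, and so is $H/uv$ with the cycle $R/uv$. By induction, $Q(H)>0$ and $Q(H/uv)>0$. The general replacement gives an edge of level $1$. This suffices, because $H$ has an inner vertex and hence a terminal in $V(F)$.

In each case the new frame is again a cycle or a lollipop, respectively, and the new pair is admissible with fewer edges. Hence $Q(G)>0$. From now on, assume that there is no piece.

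**Step 3: $C$ has length two.** Here $F$ is a lollipop, since otherwise the edges outside $C$ would form a piece. Merge the two edges of $C$ by the parallel rule $(3,4)\to4$. The frame becomes a path and the new pair is admissible. So $Q(G)>0$.

**Step 4: $C$ has length at least three.** Let $u$ be the vertex where the stick meets $C$, or any vertex of $C$ if there is no stick. Choose an edge $e=uv$ of $C$. If $F$ is a lollipop, choose it so that $C-e$ still contains an edge of level $3$. This is possible because $C$ has two edges at $u$.

Regard $G-e$ as a network with terminals $u,v$. We show that it is not a composition.

Suppose that $G-e=X\parallel Y$. The stick, if there is one, lies in one part, say $X$. The path $C-e$ also lies in one part. If it lies in $Y$, then $Y$ is a piece. Otherwise $Y+e$ is a piece. Both are excluded.

Suppose that $G-e$ is a series composition of $X$ and $Y$, with $u\in V(X)$ and $v\in V(Y)$. Their common vertex $p$ lies on $C-e$, so the stick lies in $X$. Then $Y+e$ is a piece with terminals $u,p$, which is again excluded.

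By Lemma 5, both $G-e$ and $G/e$ are nonseparable. The frame $F-e$ is a path. The frame $F/e$ is a cycle, or a lollipop whose cycle has an edge of level $3$. Thus $(G-e,F-e)$ and $(G/e,F/e)$ are admissible. By (3) and induction,
$$Q(G)=Q(G-e)+w_eQ(G/e)>0.\qquad∎$$
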